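# A compactness proof of the Lévy–Khinchin formula for marked fragmentations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchamps classified the non-degenerate homogeneous fragmentations of marked partitions by an erosion coefficient, a drift, a Gaussian coefficient and a dislocation measure. We give a shorter proof. By de Finetti's theorem, the state at time $t$ is a mixture of paintboxes. We divide the mixing measure by $t$ and let $t\to0$ in a compact space. The dislocation measure is the limit away from the trivial paintbox. The erosion and Gaussian terms both come from the mass that escapes to the trivial paintbox. The same argument classifies the degenerate processes.

## 1. Introduction

### 1.1 The theorem

Let $S=[0,\infty)$ be the one-point compactification of $(0,\infty)$, with $0$ as the added point. Write $[n]=\{1,\dots,n\}$ and $[\infty]=\mathbb N$. For $n\le\infty$, let $\mathcal M_n$ be the compact space of partitions of $[n]$ with a mark in $S$ on each block. A block is *live* if its mark is positive. We use the following notation.

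- $V_i(x)$ is the mark of the block of $x$ containing $i$.
- $x|_B$ is the restriction of $x$ to $B$, and $u\cdot x$ is $x$ with all marks multiplied by $u$.
- $o$ is the state with a single block, of mark $1$.
- $U_n\subset\mathcal M_n$ is the open set of states consisting of a single live block.
- $e_i^w$ has the block $\{i\}$ with mark $w$ and the complementary block with mark $1$.

Functions on $\mathcal M_n$ and subsets of $\mathcal M_n$ are lifted to $\mathcal M_\infty$ through the restriction map. We write $\mu(f)=\int f\,\mathrm d\mu$.

Following [5], a *homogeneous extended self-similar fragmentation*, or *0-ESSF*, is a stochastically continuous càdlàg strong Markov process $X$ on $\mathcal M_\infty$ with two properties.

**(E)** Relabelling the process started from $x$ by a finite permutation gives, in law, the process started from the relabelled state.

**(B)** The blocks of the initial state evolve independently. A block with mark $0$ stays fixed. A block $B$ with mark $u>0$ evolves as $u\cdot X'|_B$, where $X'$ is a copy of the process started from $o$.

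The process is *non-degenerate* if, started from any state with no finite live block, it almost surely never has one.

As we recall in Section 2, the restrictions $X_n=X|_{[n]}$ are described by *characteristics* $(\psi_r,J_r,\mathcal D_r)_{r\ge1}$ through the following rule.

**(R)** Blocks with mark $0$ stay fixed, and live blocks evolve independently. The log-mark of a live block of size $r$ moves as a Lévy process $\xi_r$, with $\mathbb E e^{\mathrm i\theta\xi_r(t)}=e^{t\psi_r(\theta)}$. After an independent exponential time of rate $J_r\ge0$, the block is replaced by $u\cdot D$. Here $u$ is its mark just before that time, and $D$ is drawn independently from an exchangeable law $\mathcal D_r$ on $U_r^c$.

Let $\mathscr Z^\downarrow$ be the set of lexicographically nonincreasing sequences $z=(s_j,v_j)_{j\ge1}$ in $[0,1]\times[0,\infty)$ such that $\sum_j s_j\le1$, and $v_j=0$ whenever $s_j=0$. Let $z_o$ be the element with $s_1=v_1=1$.

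The *paintbox* $\rho_z$ is the following law on $\mathcal M_\infty$. Each integer independently joins box $j$, which has mark $v_j$, with probability $s_j$. With the remaining probability it becomes a singleton with mark $0$. Let $\rho_z^n$ be the law of the restriction to $[n]$. Finally, put
$$q(v)=(\log v)^2\wedge1,\qquad \ell(v)=\log v\,\mathbf 1_{|\log v|\le1},\qquad q(0)=1,\quad \ell(0)=0.$$

**Theorem 1** (Duchamps [5, Theorem 13]). *For every non-degenerate 0-ESSF there is a unique quadruple $(c,d,\beta,\Lambda)$, with $c,\beta\ge0$, $d\in\mathbb R$ and $\Lambda$ a measure on $\mathscr Z^\downarrow\setminus\{z_o\}$, such that for all $n$:*

(i) $\displaystyle \psi_n(\theta)=\mathrm i d\theta-\frac\beta2\theta^2+\int\Big(\sum_{j:\,v_j>0}s_j^n\,(v_j^{\mathrm i\theta}-1)-\mathrm i\theta\,\ell(v_1)\Big)\Lambda(\mathrm dz)$;

(ii) $\displaystyle J_n=nc+\int\Big(1-\sum_{j:\,v_j>0}s_j^n\Big)\Lambda(\mathrm dz)$;

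(iii) *if $J_n>0$, then* $\displaystyle J_n\mathcal D_n=c\sum_{i=1}^n\delta_{e_i^0|_{[n]}}+\int\rho_z^n(\,\cdot\,\cap U_n^c)\,\Lambda(\mathrm dz)$.

*The measure $\Lambda$ necessarily satisfies*
$$\int\big(1-s_1\mathbf 1_{v_1>0}+q(v_1)\big)\,\Lambda(\mathrm dz)<\infty. \tag{1}$$
*Conversely, every such quadruple satisfying (1) arises from a 0-ESSF.*

### 1.2 Previous work

The unmarked theorem is due to Bertoin [2, 3]. The only proof of Theorem 1 that I know is the original one [5, Appendix A.4]. It has five stages:

1. Couple $\xi_n$ with $\xi_{n+1}$, and derive recursions for their parameters.
2. Build a $\sigma$-finite measure on $\mathcal M_\infty$ from the $J_n\mathcal D_n$ by projective limits.
3. Reconstruct the block containing $1$ from a Poisson measure, to transfer non-degeneracy to this measure.
4. Decompose the measure, using Bertoin's classification of $\sigma$-finite exchangeable measures [3, Theorem 3.1], a separate analysis of erosion, and a label-shifting argument.
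5. Restore the jumps of the marks that split no block, and recombine the drifts.

Bertoin and Mallein [4] prove a related representation for branching Lévy processes. It concerns point measures and assumes an exponential moment, so it does not cover Theorem 1.

### 1.3 What is new

We replace stages 1, 2, 4 and 5 by one Taylor expansion and one passage to a weak limit (Section 4). A moment calculation replaces stage 3. No classification of $\sigma$-finite exchangeable measures is used, and no result about fragmentations is assumed.

The argument gives two further statements.

- It classifies *all* 0-ESSFs, including the degenerate ones (Theorem 4). Bertoin's unmarked classification is the case where all marks equal $1$.
- The process in the converse part of Theorem 1 is non-degenerate.

For the converse, [5] checks integrability and refers to a remark for the construction. We give the construction in full, including its consistency in $n$.

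Several ideas are borrowed. The compactness argument follows Khinchin's proof of the classical Lévy–Khinchin formula (see [6, Chapter XVII]). Miermont [8] uses small-time limits to recover the dislocation measure of a given fragmentation. Lemma 3 is a marked version of Kingman's correspondence [7]; its second part uses Aldous's argument [1], as does [5]. The construction in Section 5 adapts Bertoin's Poissonian construction and the description of the block containing $1$ in [5].

### 1.4 Tools

Besides standard measure theory and Poisson random measures, we use two things.

The first is de Finetti's theorem: an exchangeable sequence in a Polish space is conditionally i.i.d. given a random probability measure.

The second is the basic theory of real Lévy processes [9]: the Lévy–Khinchin formula and its uniqueness, the Lévy–Itô construction (including subordinators), and the following generator formula. Suppose $\xi$ has exponent
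$$\mathrm i a\theta-\frac\beta2\theta^2+\int\Big(e^{\mathrm i\theta y}-1-\frac{\mathrm i\theta y}{1+y^2}\Big)\lambda(\mathrm dy).$$
If $g$ is bounded, continuous, $C^2$ near $0$, and $g(0)=0$, then
$$\lim_{t\downarrow0}\frac{\mathbb E\,g(\xi(t))}t=a g'(0)+\frac\beta2g''(0)+\int\Big(g(y)-\frac{g'(0)\,y}{1+y^2}\Big)\lambda(\mathrm dy). \tag{2}$$
This is [9, Theorem 31.5] for compactly supported $C^2$ functions, and [9, Corollary 8.9] for functions vanishing near $0$. Every $g$ as above is a sum of one of each.

## 2. The characteristics as a small-time limit

We first recall why (R) holds, as in [5]. Start a 0-ESSF from $o$, write $V_1(t)=V_1(X(t))$, and let $T_n>0$ be the exit time of $X_n$ from $U_n$. By (B), on $\{T_n>t\}$ the process $V_1(t)^{-1}\cdot X_n(t+\cdot)$ is a copy of $X_n$, independent of the past.

Hence $T_n$ is exponential, with some rate $J_n\in[0,\infty)$. Also, given $T_n>t$, the increments of $\log V_1$ on $[0,t]$ are independent and stationary, with laws not depending on $t$. So $(\log V_1(t))_{t<T_n}$ is a Lévy process $\xi_n$ killed at the independent time $T_n$.

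If $J_n>0$, let $\mathcal D_n$ be the law of $D_n=V_1(T_n-)^{-1}\cdot X_n(T_n)$. The same renewal property shows that $D_n$ is independent of $A\cap\{T_n>t\}$ for every event $A$ determined by time $t$. It is therefore independent of the killed process. The strong Markov property, (B) and (E) now give (R).

Each replacement splits a block or sets its mark to $0$, so $X_n$ undergoes fewer than $2n$ of them. Thus (R) determines the law of $X_n$.

It is convenient to repackage the characteristics. Put
$$\chi(v)=\frac{\log v}{1+(\log v)^2},\qquad \chi(0)=0.$$
Both $q$ and $\chi$ are continuous on $S$, with $|\chi|\le\frac12$ and $|\chi-\ell|\le q$. Identify $y\in\mathbb R$ with $e^y\cdot o\in U_n$. Let $\mu_n$ be the measure on $\mathcal M_n\setminus\{o\}$ equal to the Lévy measure of $\xi_n$ on $U_n\setminus\{o\}$ and to $J_n\mathcal D_n$ on $U_n^c$. For unique $b_n\in\mathbb R$ and $\beta_n\ge0$,
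$$J_n\mathcal D_n=\mu_n|_{U_n^c},\qquad \psi_n(\theta)=\mathrm i b_n\theta-\frac{\beta_n}2\theta^2+\int\big((V_1^{\mathrm i\theta}-1)\mathbf 1_{U_n}-\mathrm i\theta\chi(V_1)\big)\,\mathrm d\mu_n. \tag{3}$$
So the *triple* $(b_n,\beta_n,\mu_n)$ and the characteristics $(\psi_n,J_n,\mathcal D_n)$ determine each other.

A *test function* is a continuous $f:\mathcal M_n\to\mathbb R$, with $n<\infty$, such that $f(o)=0$ and $y\mapsto f(e^y\cdot o)$ is $C^2$ near $0$. Write $f'$ and $f''$ for the derivatives of this map at $0$.

**Lemma 2.** *For $X$ started from $o$ and every test function $f$ on $\mathcal M_n$,*
$$\lim_{t\downarrow0}\frac{\mathbb E f(X(t))}t=b_nf'+\frac{\beta_n}2f''+\int\big(f-f'\chi(V_1)\big)\,\mathrm d\mu_n. \tag{4}$$

*Proof.* The event $\{T_n>t\}$ contributes $e^{-tJ_n}\,t^{-1}\mathbb E f(e^{\xi_n(t)}\cdot o)$. By (2), this tends to the right side of (4) minus $J_n\mathcal D_n(f)$.

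If $J_n>0$, then $t^{-1}\mathbb P(T_n\le t)\to J_n$, and given $T_n\le t$ the variable $D_n$ still has law $\mathcal D_n$. Fix $\varepsilon>0$. By (R) and the right-continuity of Lévy paths, with conditional probability tending to $1$ there is no second replacement by time $t$, and $X_n(t)$ is $D_n$ with each mark multiplied by a factor in $(1-\varepsilon,1+\varepsilon)$. Hence $\mathbb E[f(X(t))\mid T_n\le t]\to\mathcal D_n(f)$. ∎

## 3. A compact space of paintboxes

Many small boxes with positive marks can converge to singletons with positive marks. To obtain a compact space, we allow such singletons.

Let $K$ be the set of $z=((s_j),(v_j),m)\in[0,1]^{\mathbb N}\times S^{\mathbb N}\times\mathrm{Prob}(S)$ such that
$$s_1\ge s_2\ge\cdots\qquad\text{and}\qquad \eta_z:=m-\sum_js_j\delta_{v_j}\ge0.$$
The last condition says that $\sum_{j\le N}s_j\varphi(v_j)\le m(\varphi)$ for all $N$ and all continuous $\varphi\ge0$. So $K$ is closed in the product, and hence compact and metrizable.

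Define $\rho_z$ for $z\in K$ as follows. Each integer independently joins box $j$, of mark $v_j$, with probability $s_j$, or becomes a singleton with mark in $\mathrm dw$ with probability $\eta_z(\mathrm dw)$. Thus $m$ is the law of $V_1$ under $\rho_z$. We embed $\mathscr Z^\downarrow$ in $K$ by taking $\eta_z=(1-\sum_js_j)\delta_0$.

**Lemma 3.** (a) *For $n<\infty$ and $f\in C(\mathcal M_n)$, the map $z\mapsto\rho_z(f)$ is continuous on $K$.*

(b) *Every exchangeable probability law on $\mathcal M_\infty$ equals $\int\rho_z\,\nu(\mathrm dz)$ for some probability measure $\nu$ on $K$.*

*Proof.* (a) For a partition $\pi$ of $[n]$ and $\varphi_1,\dots,\varphi_n\in C(S)$, consider
$$f(x)=\mathbf 1\{\text{each block of }\pi\text{ lies in a block of }x\}\prod_{i\le n}\varphi_i(V_i(x)).$$
These functions include the constants, separate points, and are closed under products. By Stone–Weierstrass it suffices to treat them.

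For such $f$, the number $\rho_z(f)$ is a product over the blocks $B$ of $\pi$. The factor is $m(\varphi_i)$ if $B=\{i\}$, and $\sum_js_j^{|B|}\prod_{i\in B}\varphi_i(v_j)$ if $|B|\ge2$. This series converges uniformly because $s_j\le1/j$.

(b) Give the blocks independent uniform tags in $[0,1]$. Let $Y_i$ be the pair (tag, mark) of the block containing $i$. The sequence $(Y_i)$ is exchangeable, and almost surely $i$ and $i'$ share a block exactly when $Y_i=Y_{i'}$. By de Finetti's theorem, the $Y_i$ are i.i.d. given a random law $\Theta$.

List the atoms of $\Theta$ by decreasing mass. Let $s_j$ be their masses and $v_j$ their second coordinates, padding with zeros if necessary. Let $m$ be the second marginal of $\Theta$. Given $\Theta$, the marked partition has law $\rho_z$. ∎

We measure the distance to the trivial paintbox by the continuous function
$$h(z)=1-s_1+q(v_1).$$
Since $0\le q\le1$, we have $|m(q)-q(v_1)|\le1-s_1$. Also $\rho_z(U_n)\ge s_1^n\mathbf 1_{v_1>0}$. Therefore
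$$m(q)\le h\le2(1-s_1)+m(q),\qquad \rho_z(U_n^c)\le nh. \tag{5}$$

Call $z\in K$ *sorted* if $(s_j,v_j)_j\in\mathscr Z^\downarrow$. Any $z$ can be sorted without changing $\rho_z$: reorder the boxes of equal positive size, and set $v_j=0$ where $s_j=0$. This changes $v_1$ only if $s_1\le\frac12$. So sorting preserves $\{h>0\}$ and multiplies $h$ by at most $3$.

Call a pair $(\gamma,\Lambda)$ *admissible* if $\gamma$ is a finite measure on $S$, and $\Lambda$ is a measure on the sorted points of $\{h>0\}$ with $\Lambda(h)<\infty$. Such a pair defines an exchangeable measure on $\mathcal M_\infty\setminus\{o\}$:
$$\mu=\sum_{i\ge1}\int\delta_{e_i^w}\,\gamma(\mathrm dw)+\int\rho_z\,\Lambda(\mathrm dz). \tag{6}$$
By (5),
$$\mu(q(V_1))<\infty\qquad\text{and}\qquad\mu(U_n^c)<\infty\quad\text{for all }n<\infty. \tag{7}$$
In particular $\mu$ is $\sigma$-finite. Let $\mu^{(n)}$ be its image on $\mathcal M_n$, with the mass at $o$ removed.

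**Theorem 4.** (a) *A sequence $(b_n,\beta_n,\mu_n)_{n\ge1}$ is the sequence of triples of a 0-ESSF if and only if*
$$(b_n,\beta_n,\mu_n)=(b,\beta,\mu^{(n)})\quad\text{for all }n,$$
*for some $b\in\mathbb R$, some $\beta\ge0$ and some admissible pair $(\gamma,\Lambda)$.*

(b) *The parameters $b,\beta,\gamma,\Lambda$ are unique.*

(c) *The process is non-degenerate if and only if $\gamma=c\delta_0$ for some $c\ge0$ and $\Lambda$ is carried by $\mathscr Z^\downarrow$.*

## 4. The main argument: necessity in Theorem 4(a)

Let $X$ be a 0-ESSF started from $o$. Taking $f=\chi(V_1)$ in Lemma 2 gives $b_n=\lim_{t\downarrow0}t^{-1}\mathbb E\chi(V_1(t))$. This does not depend on $n$; call it $b$.

By (E) and Lemma 3(b), $X(t)$ has law $\int\rho_z\,\nu_t(\mathrm dz)$ for some $\nu_t$. Put $\Lambda_t=\nu_t/t$. A nonnegative test function $f$ on $\mathcal M_n$ has $f'=0$, so Lemma 2 becomes
$$\lim_{t\downarrow0}\int\rho_z(f)\,\Lambda_t(\mathrm dz)=\frac{\beta_n}2f''+\mu_n(f). \tag{8}$$
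We compute this limit in a second way.

**Step 1: expansion at the trivial paintbox.** Let $\bar m_z=m-s_1\delta_{v_1}$, a positive measure of mass $1-s_1\le h$. For a nonnegative test function $f$ on $\mathcal M_n$, put $\hat f(w)=\sum_{i\le n}f(e_i^w)$ and define $R_f$ by
$$\rho_z(f)=\tfrac12f''\,q(v_1)+\bar m_z(\hat f)+R_f(z). \tag{9}$$
By Lemma 3(a), $R_f$ is continuous. It vanishes on $\{h=0\}$.

We claim that $R_f=o(h)$ uniformly as $h\to0$. Note that $h\to0$ forces $s_1\to1$ and $v_1\to1$. Split $\rho_z(f)$ according to how many of the integers $1,\dots,n$ miss box $1$.

- *None.* The contribution is $s_1^nf(v_1\cdot o)=\frac12f''q(v_1)+o(h)$, by Taylor's formula.
- *Exactly one.* Only $i$ misses box $1$, and has mark in $\mathrm dw$, with probability $s_1^{n-1}\bar m_z(\mathrm dw)$. The resulting state on $[n]$ is $e_i^w$, except that the other integers have mark $v_1$ instead of $1$. By uniform continuity of $f$, the total contribution is $\bar m_z(\hat f)+o(h)$.
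- *At least two.* This has probability at most $n^2h^2$.

This proves the claim. Hence $R_f/h$, extended by $0$ on $\{h=0\}$, is continuous on $K$.

**Step 2: compactness.** Consider the nonnegative test function
$$f_0=2\cdot\mathbf 1\{1\text{ and }2\text{ are in different blocks}\}+q(V_1).$$
Since $\sum_js_j^2\le s_1$, (5) gives $\rho_z(f_0)=2(1-\sum_js_j^2)+m(q)\ge h(z)$. By (8), $\Lambda_t(h)$ stays bounded as $t\to0$.

Both $K$ and $S$ are compact. So along some sequence $t\to0$ there are finite limits
$$h\Lambda_t\to M,\qquad \int q(v_1)\,\mathrm d\Lambda_t\to\beta^*,\qquad \int\bar m_z\,\Lambda_t(\mathrm dz)\to\gamma^*,$$
where the first and third are weak limits of measures. Define
$$\Lambda=h^{-1}M\ \text{ on }\{h>0\},\qquad \beta=\beta^*-\int q(v_1)\,\mathrm d\Lambda,\qquad \gamma=\gamma^*-\int\bar m_z\,\Lambda(\mathrm dz).$$

For continuous $F\ge0$ on $K$, the function $(F/h)\mathbf 1_{h>0}$ is lower semicontinuous. Hence $\Lambda(F)\le\liminf\Lambda_t(F)$ along our sequence. Taking $F=q(v_1)$ gives $\beta\ge0$. Taking $F=\bar m_z(\varphi)$, for continuous $\varphi\ge0$, shows that $\gamma$ is a positive measure.

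**Step 3: identification.** Integrate (9) against $\Lambda_t$ and pass to the limit. By Step 1, $\Lambda_t(R_f)\to M(R_f/h)=\Lambda(R_f)$. So the limit in (8) equals
$$\tfrac12f''\beta^*+\gamma^*(\hat f)+\Lambda(R_f)=\frac\beta2f''+\gamma(\hat f)+\int\rho_z(f)\,\Lambda(\mathrm dz).$$
Replace $\Lambda$ by its image under sorting. The right side is unchanged, and $(\gamma,\Lambda)$ is now admissible. We have shown that, for every nonnegative test function $f$,
$$\frac{\beta_n}2f''+\mu_n(f)=\frac\beta2f''+\mu^{(n)}(f).$$
Both measures are finite outside every neighbourhood of $o$. Taking all continuous $f\ge0$ that vanish near $o$ gives $\mu_n=\mu^{(n)}$. Then $f=q(V_1)$ gives $\beta_n=\beta$. ∎

## 5. The construction: sufficiency in Theorem 4(a)

Let $b$, $\beta$ and an admissible pair be given. Define $(\psi_n,J_n,\mathcal D_n)$ by (3) from $(b,\beta,\mu^{(n)})$. The integrals converge by (7).

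For each $k\ge1$, independently, take a Brownian motion $W_k$ and an independent Poisson measure $N_k$ of intensity $\mathrm dt\otimes\mu$. Let $\tilde N_k$ be the compensated measure, and form the Lévy–Itô sum
$$\zeta_k(t)=bt+\sqrt\beta\,W_k(t)+\int_{(0,t]\times\mathcal M_\infty}\chi(V_k)\,\mathrm d\tilde N_k+\int_{(0,t]\times\{V_k>0\}}\big(\log V_k-\chi(V_k)\big)\,\mathrm dN_k.$$
It is well defined by (7). At an atom $(t,x)$ of $N_k$ with $V_k(x)>0$, it jumps by $\log V_k(x)$.

Say that $x$ *breaks* a finite set $B$ if $x|_B$ is not a single live block. From any initial state in $\mathcal M_n$, run the following dynamics.

> Blocks with mark $0$ stay fixed. The log-mark of a live block $B$ with least element $k$ follows the increments of $\zeta_k$, until the next atom $(t,x)$ of $N_k$ that breaks $B$. Then $B$ is replaced by $u\cdot x|_B$, where $u$ is its mark at time $t-$.

There are fewer than $2n$ replacements. So this defines a càdlàg process $X_n$, almost surely continuous at each fixed time.

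**The process obeys (R).** Let $B$ be a live block of size $r$ with least element $k$. Since $\mu$ is exchangeable, the atoms of $N_k$ that break $B$ arrive at rate $J_r$, and their restrictions to $B$ have law $\mathcal D_r$. Remove their jumps from $\zeta_k$. What remains is a Lévy process independent of these atoms, with exponent
$$\mathrm i b\theta-\frac\beta2\theta^2+\int\big((V_k^{\mathrm i\theta}-1)\mathbf 1\{x\text{ does not break }B\}-\mathrm i\theta\chi(V_k)\big)\,\mu(\mathrm dx)=\psi_r(\theta).$$
Coexisting blocks have different least elements, so they use independent noises $(W_k,N_k)$. The noises start afresh at each replacement time, which is a stopping time. This proves (R).

**The processes are consistent.** Let $B$ be a live block of $X_{n+1}$ such that $B'=B\cap[n]$ is nonempty. Then $B$ and $B'$ have the same least element $k$. An atom that breaks $B'$ also breaks $B$, and the two replacements agree on $B'$.

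An atom $(t,x)$ that breaks $B$ but not $B'$ leaves $B'$ as a live block and multiplies its mark by $V_k(x)$. This is exactly what the jump of $\zeta_k$ does in $X_n$. Hence $X_{n+1}|_{[n]}=X_n$ when the initial states agree on $[n]$.

**The limit is a 0-ESSF.** From every initial state in $\mathcal M_\infty$, the $X_n$ define a càdlàg, stochastically continuous process $X$. At a finite stopping time $T$, the process $X(T+\cdot)$ is obtained by the same construction from $X(T)$ and the shifted noise, which is a fresh copy of the noise. So $X$ is strong Markov.

Rule (R) does not refer to labels, since each $\mathcal D_r$ is exchangeable. This gives (E).

By (R), the initial blocks of $X_n$ evolve independently, those with mark $0$ stay fixed, and a block $B$ with mark $u>0$ evolves as a relabelled copy of $u\cdot X'_{|B|}$, where $X'$ starts from $o$. By (E), this has the law of $u\cdot X'|_B$. As $n$ is arbitrary, (B) follows. By (R), $X$ has the prescribed characteristics. ∎

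## 6. Uniqueness and non-degeneracy

**Proof of Theorem 4(b).** Clearly $b=b_1$ and $\beta=\beta_1$. The sets $G_k=U_k^c\cup\{q(V_1)>1/k\}$ have finite $\mu$-measure and increase to $\mathcal M_\infty\setminus\{o\}$. The measures $\mu^{(n)}$, $n\ge k$, give the finite-dimensional marginals of $\mu|_{G_k}$. So the triples determine $\mu$.

For sorted $z$, the law of large numbers recovers $z$ from $\rho_z$-almost every $x$. Take the positive block frequencies with their marks, sort them, and let $m$ be the limiting empirical law of $(V_i(x))_i$. The same map sends every $e_i^w$ to $z_o$. So $\Lambda$ is the image of $\mu$ under this map, with the mass at $z_o$ removed.

Finally, a paintbox almost surely has either no singletons or infinitely many. Hence $\gamma(H)=\mu(\{e_1^w:w\in H\})$ for every Borel set $H\subset S$. ∎

**Proof of Theorem 4(c).** Put $c=\gamma(S)$ and
$$\kappa=\gamma((0,\infty))+\int\eta_z((0,\infty))\,\Lambda(\mathrm dz).$$
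We must show that $X$ is non-degenerate exactly when $\kappa=0$.

Start $X$ from $o$, fix $t>0$, and let $Q$ be the asymptotic frequency of the block containing $1$ in $X(t)$. Use Lemma 3(b). Given the paintbox and the choice made by $1$, the other integers join this block independently with probability $Q$. So the block is almost surely finite exactly when $Q=0$. Moreover,
$$\mathbb P(V_1(t)>0)=e^{-tJ_1},\qquad \mathbb E[Q^k;\,V_1(t)>0]=\mathbb P(T_{k+1}>t)=e^{-tJ_{k+1}}\quad(k\ge1).$$

Computing $J_n=\mu(U_n^c)$ from (6), we find that the right side of (ii) equals $J_n$ for $n\ge2$, and $J_1+\kappa$ for $n=1$. Thus, for $k\ge1$,
$$J_{k+1}=J_1+\kappa+\Phi(k),\qquad \Phi(k)=ck+\int\sum_{j:\,v_j>0}s_j(1-s_j^k)\,\Lambda(\mathrm dz)<\infty.$$
The function $\Phi$ is the Laplace exponent of an unkilled subordinator $\sigma$: it has drift $c$, and jumps by $-\log s_j$ at rate $s_j\mathbf 1_{v_j>0}\,\Lambda(\mathrm dz)$ for each $j$. So
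$$\mathbb E[\varphi(Q);\,V_1(t)>0]=e^{-t(J_1+\kappa)}\,\mathbb E\,\varphi(e^{-\sigma(t)})$$
for $\varphi(y)=y^k$, $k\ge1$. By Weierstrass's theorem, this holds for all $\varphi\in C[0,1]$ with $\varphi(0)=0$. Let $\varphi\uparrow\mathbf 1_{(0,1]}$, and subtract the result from $\mathbb P(V_1(t)>0)$. We obtain
$$\mathbb P(\text{the block containing }1\text{ in }X(t)\text{ is finite and live})=e^{-tJ_1}(1-e^{-t\kappa}).$$

If $\kappa>0$, the process is therefore degenerate.

If $\kappa=0$, then by (E) there is almost surely no finite live block at any rational time. By (R), a finite live block would leave a finite live block throughout some interval to the right. So there is none at any time. The same holds from any initial state whose live blocks are infinite. This follows from (B), because for infinite $B$ the process $X'|_B$ is, by (E), a relabelled copy of $X'$. ∎

## 7. Proof of Theorem 1

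The integrand in (1) lies between $h$ and $2h$. So by Theorem 4, the non-degenerate 0-ESSFs correspond bijectively, in law, to the parameters $(c,b,\beta,\Lambda)$, where $\gamma=c\delta_0$ and $\Lambda$ is a measure on $\mathscr Z^\downarrow\setminus\{z_o\}$ satisfying (1).

Substitute $(b,\beta,\mu^{(n)})$ into (3). The first identity becomes (ii) and (iii). In the second, the integrand vanishes at every $e_i^0$, and its $\rho_z$-integral is
$$\sum_{j:\,v_j>0}s_j^n(v_j^{\mathrm i\theta}-1)-\mathrm i\theta\,m(\chi).$$
So the second identity becomes (i), with
$$d=b+\int\big(\ell(v_1)-m(\chi)\big)\,\Lambda(\mathrm dz).$$
This integral converges, because $|\ell(v_1)-\chi(v_1)|\le q(v_1)$ and $|\chi(v_1)-m(\chi)|\le1-s_1$. For fixed $\Lambda$, the map $b\mapsto d$ is a bijection. This proves existence, the converse, and uniqueness among quadruples satisfying (1).

It remains to check that any quadruple satisfying (i) and (ii) satisfies (1). By (ii),
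$$\int(1-s_1)\,\mathrm d\Lambda\le J_2,\qquad \int m(\{0\})\,\mathrm d\Lambda\le J_1.$$
Integrate the real part of (i), for $n=1$, over $\theta\in[0,1]$. Since $1-\frac{\sin y}y\ge\frac17(y^2\wedge1)$, we get
$$\int\sum_{j:\,v_j>0}s_j\,q(v_j)\,\Lambda(\mathrm dz)\le-7\int_0^1\operatorname{Re}\psi_1(\theta)\,\mathrm d\theta<\infty.$$
So $1-s_1$ and $m(q)$ are $\Lambda$-integrable. By (5), so is $h$, which gives (1). ∎
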